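\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\Oh}{\mathrm{O}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\ve}{\varepsilon}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\up}{^{\uparrow}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}

\begin{document}
\begin{abstract}
We give a short proof of the error bound of Fomichov, Gonz\'alez C\'azares and Ivanovs for the coupling of a L\'evy process and a Brownian motion by reordering of increments.
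The bound is obtained for every mesh size, with explicit constants, using only textbook facts.
The main step is an elementary estimate of the Wasserstein distance between an infinitely divisible law and the normal law.
It replaces Rio's quantitative central limit theorem, and it also controls the discretization error.
\end{abstract}

\title[Reordering coupling of L\'evy process and Brownian motion]{A short proof for the reordering coupling of L\'evy process and Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Consider a L\'evy process $X$ with L\'evy measure $\Pi$ such that
\begin{equation}
\label{eq:assumptions}
\E X(1)=0,\qquad \E X^2(1)=1,\qquad \mu_4\coloneqq\int_\mbR x^4\Pi(\D x)<\infty,
\end{equation}
where the last condition is equivalent to $\E X^4(1)<\infty$.
Fomichov, Gonz\'alez C\'azares and Ivanovs~\cite{FGI} showed how to simulate a standard Brownian motion $W$ that stays close to $X$ when $\mu_4$ is small, and they applied this to model risk and multilevel Monte Carlo.
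Their construction has an integer parameter $k$. Their main result~\cite[Cor.~3.3]{FGI} says that
\begin{equation}
\label{eq:objective}
\E\sup_{t\in[0,1]}\abs{X(t)-W(t)}^2=\Oh(k\mu_4+\log k/k),
\end{equation}
provided the mean squared error at $t=1$ is of this order.
This note gives a simpler proof of that result, restated below as Corollary~\ref{cor:main}, through the explicit inequality in Theorem~\ref{thm:main}.

\subsection{The construction}
Take a Brownian path whose end-point is coupled with $X(1)$ and whose bridge is independent of $X$.
Cut it into $k$ pieces of equal duration, and glue them back in the order that gives their increments the same ranks as the $k$ increments of $X$.
The resulting path is $W$; see \S\ref{sec:coupling} for the formal definition.

\subsection{The argument}
We keep the outline of~\cite{FGI}: compare the increments, apply a maximal inequality, and bound the error between the grid points.
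The simplification is in the estimates that fill this outline.

Firstly, one needs a bound of order $\mu_4$ on the squared Wasserstein distance between the marginals of $X$ and of a Brownian motion.
This is the deepest ingredient, and~\cite{FGI} imports it from Rio's theorem~\cite[Thm.~4.1]{Rio}.
We prove it in Lemma~\ref{lem:marginal} by adding a little Laplace noise and using one integration by parts formula three times.

Secondly, the discretization error of $X$ is handled in~\cite[App.~A]{FGI} by splitting the jumps, with three auxiliary lemmas that involve exponential martingales and extreme value theory.
We observe that Doob's inequality for $(\abs{X}-a)_+$ reduces it to Lemma~\ref{lem:marginal}, with no splitting.

Finally, the sharp asymptotics of Berthet and Fort~\cite{BF} for Gaussian samples and Garsia's inequality are not needed in their full strength.
What is needed takes a few lines in each case.

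\subsection{Literature and related methods}
The reordering idea originates in~\cite{GI}. We know of no proof of~\eqref{eq:objective} other than the one in~\cite{FGI}.

Up to the constant, Lemma~\ref{lem:marginal} is a known consequence of Rio's theorem, see~\cite{Fournier,MR,FGI}.
That theorem concerns general sums of independent variables, and it has several proofs.
The route of~\cite{Rio}, made explicit in~\cite{DMR}, goes through ideal metrics and Lindeberg's method, with a separate estimate for the Poisson law.
Bonis~\cite{Bonis} uses the Ornstein--Uhlenbeck flow, exchangeable pairs and Hermite expansions. The recent papers~\cite{FSWW,Ruan} combine such expansions with the F\"ollmer process and stochastic localization.
Our argument requires none of these tools, but it does rely on infinite divisibility.

Several ideas below are borrowed.
Identity~\eqref{eq:zero} is the zero bias identity of Goldstein and Reinert~\cite{GR}; for its additive form in the infinitely divisible case see~\cite{AH} and the account in~\cite{GK}.
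Goldstein~\cite{Goldstein} used zero biasing to bound the Wasserstein distance of order one.
The first half of the proof of Lemma~\ref{lem:marginal} was suggested by the Fisher information bounds for convolutions in~\cite{BCG}.
The second half is a variation on Talagrand's use of the monotone transport map~\cite{Talagrand} and on the Stein kernel bound in~\cite{LNP}.
The Gaussian estimate in Lemma~\ref{lem:sorted} is known~\cite{BL}, and its derivation from R\'enyi's representation and the hazard rate is in the spirit of~\cite{BT}.
Lemma~\ref{lem:max} is a special case of Garsia's inequality, proved by the standard martingale argument for sampling without replacement, cf.~\cite{Serfling}.

\section{Definitions and basic estimates}
We assume~\eqref{eq:assumptions} throughout. We write $B$ for a standard Brownian motion independent of $X$, and $\Phi$ for the standard normal distribution function.
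For a random variable or vector $v$ put $\norm{v}=(\E\abs{v}^2)^{1/2}$, where $\abs{\cdot}$ is the Euclidean norm.
The Wasserstein distance $\mcW_2(\zeta,\zeta')$ is the infimum of $\norm{\zeta-\zeta'}$ over all couplings. For real variables it is attained by the comonotonic (quantile) coupling.
Doob's inequality always refers to the bound $\norm{\sup_{s\les t}M(s)}\les2\norm{M(t)}$ for a non-negative right-continuous submartingale $M$.

Given an integer $k\ges1$, let $\Delta_if=f(\frac ik)-f(\frac{i-1}k)$ and $\Delta f=(\Delta_1f,\ldots,\Delta_kf)$. The two error terms are abbreviated as
\[
\alpha\coloneqq\sqrt{k\mu_4},\qquad \beta\coloneqq\sqrt{(1+\log k)/k}.
\]

\subsection{Wasserstein distance between the marginals}
We first recall the integration by parts formula for $Y=X(1)$.
Let $\sigma^2$ be the variance of the Brownian component, so that $\sigma^2\delta_0+x^2\Pi(\D x)$ is a probability measure.
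Let $\xi$ be the product of a variable with this law and an independent uniform variable on $(0,1)$, both independent of $Y$.
Then $\E\xi^2=\mu_4/3$ and
\begin{equation}
\label{eq:zero}
\E[Yf(Y)]=\E f'(Y+\xi)
\end{equation}
whenever $f$ is Lipschitz, or is increasing and $C^1$ with $Yf(Y)$ integrable.

Indeed, the function $g(y)=\E[Y;Y>y]=\E[-Y;Y\les y]$ is non-negative. Using the first expression for $y\ges0$ and the second for $y<0$, Fubini's theorem gives $\int f'g=\E[Y(f(Y)-f(0))]=\E[Yf(Y)]$.
The choices $f(y)=y$ and $f(y)=e^{\ii\theta y}$ show that $g$ is a probability density with characteristic function $-\varphi'(\theta)/\theta$, where $\varphi(\theta)=\E e^{\ii\theta Y}$.
By the L\'evy--Khintchine formula,
\[
-\frac{\varphi'(\theta)}{\theta}
=\varphi(\theta)\Big(\sigma^2+\int_\mbR\frac{e^{\ii\theta x}-1}{\ii\theta x}\,x^2\Pi(\D x)\Big)
=\varphi(\theta)\,\E e^{\ii\theta\xi}.
\]
So $g$ is the density of $Y+\xi$, and~\eqref{eq:zero} follows. For a standard normal $Y$ the formula holds with $\xi=0$.

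\begin{lemma}
\label{lem:marginal}
For all $t>0$ we have $\mcW_2^2(X(t),B(t))\les\frac32\mu_4$.
\end{lemma}

\begin{proof}
The process $X(t\,\cdot)/\sqrt t$ satisfies~\eqref{eq:assumptions} with $\mu_4/t$ in place of $\mu_4$, so we may take $t=1$.
We may also assume that $\ve\coloneqq\norm{\xi}=\sqrt{\mu_4/3}$ is positive, since otherwise $X$ is a Brownian motion.
Let $\eta$ have the Laplace density $\ell(v)=e^{-\abs{v}/\ve}/(2\ve)$, with variance $2\ve^2$, and let $\xi'$ be a copy of $\xi$, where $Y,\xi,\xi',\eta$ are independent.
The variable
\[
V=Y+\xi+\eta
\]
has the positive density $q(v)=\E\ell(v-Y-\xi)$.

\emph{Step 1: a small shift changes $q$ little.}
We have $\ell(v-x)\ges\ell(v)e^{-\abs{x}/\ve}$, and $\E e^{-\abs{\xi}/\ve}\ges e^{-1}$ by Jensen's inequality. Hence $\E\ell(v-Y)\les e\,q(v)$.
By~\eqref{eq:zero}, the derivative of $q$ is the continuous function $q'(v)=-\E[Y\ell(v-Y)]$. The Cauchy--Schwarz inequality now gives
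\[
q'(v)^2\les e\,q(v)\,\E[Y^2\ell(v-Y)],\qquad\text{and so}\qquad \int_\mbR\frac{(q')^2}{q}\les e.
\]
Consequently, for every $x\in\mbR$,
\begin{equation}
\label{eq:shift}
\begin{split}
2-2\int_\mbR\sqrt{q(v-x)q(v)}\,\D v
&=\int_\mbR\big(\sqrt{q(v-x)}-\sqrt{q(v)}\big)^2\D v\\
&\les x^2\int_\mbR\big((\sqrt q)'\big)^2\les\frac{ex^2}{4}.
\end{split}
\end{equation}

\emph{Step 2: the coupling.}
Put $T(v)=\Phi^{-1}\big(\int_{-\infty}^vq\big)$. This is a $C^1$ bijection of $\mbR$ with $T'>0$, and $Z=T(V)$ is standard normal.
Apply~\eqref{eq:zero} to $Y$ conditionally on $\xi+\eta$, and also to $Z$ with $f=T^{-1}$, to get
\[
\E[YZ]=\E T'(V+\xi'),\qquad \E[VZ]=\E[1/T'(V)].
\]
On adding these, $T'$ cancels by the inequality $a+b\ges2\sqrt{ab}$:
\begin{align*}
\E[YZ]+\E[VZ]&=\E\int_\mbR\Big(T'(v)q(v-\xi')+\frac{q(v)}{T'(v)}\Big)\D v\\
&\ges2\,\E\int_\mbR\sqrt{q(v-\xi')q(v)}\,\D v\ges2-\frac{e\ve^2}{4},
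\end{align*}
where the last step is~\eqref{eq:shift}.
Since $\E Z=0$, we also have $2\E[VZ]\les1+\var V\les2+3\ve^2$. Therefore
\[
\E(Y-Z)^2=2-2\E[YZ]\les(3+e/2)\ve^2\les\tfrac32\mu_4.\qedhere
\]
\end{proof}

\subsection{The reordering coupling}
\label{sec:coupling}
The following is the construction of~\cite[\S2.2]{FGI}.
Let $U,U_1,\ldots,U_k$ be standard uniforms, independent of each other and of $(X,B)$.
Let $G=h(X(1),U)$ be standard normal, with $h$ measurable; this describes an arbitrary coupling of the end-points. Then
\[
W'(t)=B(t)+t(G-B(1)),\qquad t\in[0,1],
\]
is a standard Brownian motion, and its increments have the same ranks as those of $B$.
Order the pairs $(\Delta_iX,U_i)$ lexicographically, and let $\tau$ be the a.s.\ unique permutation for which $\Delta_{\tau(1)}B,\ldots,\Delta_{\tau(k)}B$ have the same ranks as these pairs.
Define $W$ by $W(0)=0$ and
\[
W(\tfrac{i-1}k+s)-W(\tfrac{i-1}k)=W'(\tfrac{\tau(i)-1}k+s)-W'(\tfrac{\tau(i)-1}k),\qquad s\in[0,\tfrac1k],\quad 1\les i\les k.
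\]
In particular, $W(1)=G$.
Given $(X(1),U,B)$ the pairs are exchangeable and distinct, so $\tau$ is uniform and independent of $W'$.
Thus $W$ arises from an independent permutation of the i.i.d.\ pieces of $W'$, and it is a standard Brownian motion.

\subsection{Proximity of the ordered increments}
Write $u\up$ for the vector $u$ sorted in non-decreasing order. The rearrangement inequality states that $\abs{u\up-v\up}\les\abs{u-v}$.
We also use R\'enyi's representation~\cite{Renyi}: if $E=(E_1,\ldots,E_k)$ consists of independent standard exponentials, then $E\up_i$ has the law of $\sum_{j=k-i+1}^kE_j/j$. It implies
\begin{equation}
\label{eq:renyi}
\sum_{i=1}^k\var E\up_i=\sum_{j=1}^k\frac1j\les1+\log k.
\end{equation}

\begin{lemma}
\label{lem:sorted}
It holds that $\norm{(\Delta X)\up-(\Delta B)\up}\les\sqrt{3/2}\,\alpha+2\sqrt\pi\,\beta$.
\end{lemma}

\begin{proof}
Let $Z=\sqrt k\,\Delta B$. Coupling each increment of $X$ by Lemma~\ref{lem:marginal}, we obtain an independent copy $\tilde Z$ of $Z$ with $\norm{\Delta X-\tilde Z/\sqrt k}\les\sqrt{3/2}\,\alpha$.
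Sorting does not increase this distance, so it remains to show that
\begin{equation}
\label{eq:gauss}
\norm{Z\up-\tilde Z\up}\les2\sqrt{\pi(1+\log k)}.
\end{equation}
Consider the increasing function $\Lambda=-\log(1-\Phi)$. For $z\ges0$ we have
\[
1/\Lambda'(z)=\int_0^\infty e^{-zs-s^2/2}\D s\les\sqrt{\pi/2}.
\]
Hence $\Lambda(z)-\Lambda(-z)$ has derivative at least $\sqrt{2/\pi}$ on all of $\mbR$, and, with $\Lambda$ applied coordinatewise,
\[
\sqrt{2/\pi}\,\norm{Z\up-\tilde Z\up}\les\norm{\Lambda(Z\up)-\Lambda(\tilde Z\up)}+\norm{\Lambda(-Z\up)-\Lambda(-\tilde Z\up)}.
\]
Each term on the right compares two independent standard exponential samples sorted in the same direction.
By~\eqref{eq:renyi} it is at most $\sqrt{2(1+\log k)}$, which proves~\eqref{eq:gauss}.
\end{proof}

The next lemma passes from increments to their partial sums.

\begin{lemma}
\label{lem:max}
Let $d=(d_1,\ldots,d_k)$ be exchangeable and square integrable, with partial sums $S_j$. If $S_k=0$, then $\norm{\max_j\abs{S_j}}\les4\norm{d}$.
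\end{lemma}

\begin{proof}
Let $m=\lceil k/2\rceil$. Since $\E[d_1S_k]=0$, we have $\E[d_id_j]\les0$ for $i\neq j$, and so $\E S_m^2\les m\E d_1^2$.
By exchangeability $S_j/j$ is a reverse martingale, and Doob's inequality gives
\[
\E\max_{j\ges m}S_j^2\les4k^2\,\E(S_m/m)^2\les8k\,\E d_1^2=8\norm{d}^2.
\]
For $j<m$, the variable $-S_j$ is the partial sum of the reversed sequence with index $k-j\ges m$. The same bound therefore holds for $\E\max_{j<m}S_j^2$.
\end{proof}

\subsection{Discretization error}
The error between the grid points is measured by
\[
\omega(f)\coloneqq\max_{1\les i\les k}\ \sup_{s\in[0,1/k]}\abs{f(\tfrac{i-1}k+s)-f(\tfrac{i-1}k)}.
\]

\begin{lemma}
\label{lem:disc}
It holds that $\norm{\omega(X)}\les\sqrt6(\alpha+\beta)$. In particular, $\norm{\omega(B)}\les\sqrt6\,\beta$.
\end{lemma}

\begin{proof}
Let $M_1,\ldots,M_k$ be the identically distributed suprema in the definition of $\omega(X)$, and let $a\ges0$.
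Then $\omega(X)\les a+(\sum_i(M_i-a)_+^2)^{1/2}$.
Apply Doob's inequality to the submartingale $(\abs{X}-a)_+$, and then Lemma~\ref{lem:marginal}, noting that $x\mapsto(\abs{x}-a)_+$ is $1$-Lipschitz:
\begin{align*}
\norm{\omega(X)}&\les a+2\sqrt k\,\norm{(\abs{X(1/k)}-a)_+}\\
&\les a+\sqrt6\,\alpha+2\,\norm{(\abs{B(1)}-a\sqrt k)_+}.
\end{align*}
Choose $a\sqrt k=c\coloneqq\sqrt{2\log k}$. Then
\[
\E(\abs{B(1)}-c)_+^2=2\int_0^\infty s^2\Phi'(c+s)\,\D s\les e^{-c^2/2}=1/k,
\]
and the claim follows from $\sqrt{2\log k}+2\les\sqrt{6(1+\log k)}$.
\end{proof}

\section{Quality of the coupling}
\subsection{Main results}
The estimates above combine into a bound that requires no asymptotic regime.

\begin{theorem}
\label{thm:main}
For every L\'evy process $X$ satisfying~\eqref{eq:assumptions}, every $k\ges1$ and every coupling of the end-points, the Brownian motion $W$ of \S\ref{sec:coupling} satisfies
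\[
\Big\lVert\sup_{t\in[0,1]}\abs{X(t)-W(t)}\Big\rVert\les\norm{X(1)-W(1)}+8\sqrt{k\mu_4}+20\sqrt{\frac{1+\log k}{k}}.
\]
\end{theorem}

\begin{proof}
Put $D=X-W$ and $c_i=\Delta_iX-\Delta_{\tau(i)}B$.
The vector $c$ is exchangeable, because permuting the i.i.d.\ pairs $(\Delta_iX,U_i)$, which are independent of $B$, permutes the $c_i$ in the same way.
By the choice of $\tau$ we have $\abs{c}=\abs{(\Delta X)\up-(\Delta B)\up}$.

The difference $\Delta_iD-c_i$ does not depend on $i$. Hence the vector with entries $d_i=\Delta_iD-D(1)/k$ is obtained from $c$ by subtracting its arithmetic mean.
It is exchangeable, sums to zero and satisfies $\abs{d}\les\abs{c}$.
Its partial sums are $S_j=D(j/k)-(j/k)D(1)$, and so
\[
\sup_{t\in[0,1]}\abs{D(t)}\les\abs{D(1)}+\max_j\abs{S_j}+\omega(X)+\omega(W).
\]
Here $\omega(W)=\omega(W')$ has the law of $\omega(B)$.
By Lemmas~\ref{lem:sorted}--\ref{lem:disc}, the norms of the last three terms add up to at most
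\[
4\big(\sqrt{3/2}\,\alpha+2\sqrt\pi\,\beta\big)+\sqrt6(\alpha+\beta)+\sqrt6\,\beta\les8\alpha+20\beta.\qedhere
\]
\end{proof}

The main result of~\cite{FGI} is now immediate. Its assumption $k_n\mu_{4,n}\to0$ is needed only to make the bound tend to zero.

\begin{corollary}
\label{cor:main}
Let $X_n$ be L\'evy processes satisfying~\eqref{eq:assumptions}, with $\mu_{4,n}\to0$, and let $W_n$ be obtained by reordering $k_n\to\infty$ increments. Then
\[
\E\sup_{t\in[0,1]}\abs{X_n(t)-W_n(t)}^2=\Oh(k_n\mu_{4,n}+\log k_n/k_n)
\]
whenever $\E\abs{X_n(1)-W_n(1)}^2$ is of this order.
If the end-points are coupled comonotonically and $k_n\sim\sqrt{\abs{\log\mu_{4,n}}/\mu_{4,n}}$, then
\[
\E\sup_{t\in[0,1]}\abs{X_n(t)-W_n(t)}^2=\Oh(\log k_n/k_n)=\Oh\Big(\sqrt{\mu_{4,n}\abs{\log\mu_{4,n}}}\Big).
\]
\end{corollary}

\begin{proof}
The first claim follows by squaring the bound in Theorem~\ref{thm:main}.
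For comonotonic end-points, Lemma~\ref{lem:marginal} gives $\E\abs{X_n(1)-W_n(1)}^2\les\frac32\mu_{4,n}$.
For the stated $k_n$ we have $k_n\mu_{4,n}\sim2\log k_n/k_n\sim\sqrt{\mu_{4,n}\abs{\log\mu_{4,n}}}$.
\end{proof}

\subsection{On the auxiliary coupling}
The proof in~\cite{FGI} passes through a second Brownian motion $\widehat W$. Its increment $\Delta_i\widehat W$ is coupled comonotonically with $\Delta_iX$, using $U_i$ to split atoms, and independent Brownian bridges fill the gaps.
The two theorems about $\widehat W$ in that paper also follow from the above.

Doob's inequality for the random walk $X(j/k)-\widehat W(j/k)$, together with Lemmas~\ref{lem:marginal} and~\ref{lem:disc}, gives
\[
\Big\lVert\sup_{t\in[0,1]}\abs{X(t)-\widehat W(t)}\Big\rVert\les2\sqrt6(\alpha+\beta),
\]
which implies~\cite[Thm.~3.2]{FGI}.
Next, $\widehat W$ is independent of $B$, and its increments have the same ranks as the pairs $(\Delta_iX,U_i)$.
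The proof of Theorem~\ref{thm:main} did not use the form of $G$, so it applies with $\widehat W$ in place of $X$ and with $\mu_4=0$:
\[
\Big\lVert\sup_{t\in[0,1]}\abs{\widehat W(t)-W(t)}\Big\rVert\les\norm{\widehat W(1)-W(1)}+20\beta.
\]
By the triangle inequality this implies~\cite[Thm.~3.1]{FGI}.

\begin{remark}
It is also noted in~\cite{FGI} that $\log k$ improves to $\log\log k$ when the paths are compared only at the grid points.
The elementary bound~\eqref{eq:gauss} does not give this refinement. To recover it, one replaces~\eqref{eq:gauss} by the sharp Gaussian rate of~\cite{BL,BF}.
\end{remark}

\end{document}
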